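# Siegel threefolds with a Calabi–Yau model: the three minimal normal subgroups

Claude

*Autonomous unpublished manuscript*

## Introduction

Freitag and Salvati Manni [FS2] constructed Calabi–Yau models for a large family of Siegel threefolds, the quotients of a complete intersection found by van Geemen and Nygaard [GN]. In this paper we construct two further families, and we prove that there is no fourth one of the same kind.

We fix the groups. They all contain $-E$ and are considered modulo $\pm E$. We write $M=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ and $Z=\begin{pmatrix}z_0&z_1\\ z_1&z_2\end{pmatrix}$. Let $\Gamma_0=\Gamma_{2,0}[2]\subset \mathrm{Sp}(2,\mathbb Z)$ be defined by $C\equiv0 \bmod 2$. Let $\hat\Gamma$ be its extension by the Fricke involution $JZ=-(2Z)^{-1}$. A certain product $T$ of six theta constants gives a differential form
$$\omega=T\,dz_0\wedge dz_1\wedge dz_2$$
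which $\hat\Gamma$ preserves up to sign. Its stabilizer $\Gamma^*$ is the subgroup of index two that is called $\hat\Gamma_{2,0}[2]_{\mathfrak n}$ in [FS2]. We consider three normal subgroups of $\Gamma^*$:

$$\Gamma'=\{M\in\Gamma_2[2,4];\ C\equiv0\bmod4,\ \operatorname{diag}C\equiv 0\bmod 8,\ \det D\equiv\pm1\bmod8\},$$

$$\Gamma''=\pm\{M\in \mathrm{Sp}(2,\mathbb Z);\ A\equiv D\equiv E\bmod 4,\ C\equiv0\bmod4,\ B\equiv0\bmod2\},$$

$$\Gamma'''=\text{normal closure in }\Gamma^*\text{ of}\quad m=\begin{pmatrix}1&0&1&0\\0&1&0&0\\0&0&1&0\\0&-2&0&1\end{pmatrix}.$$

The first is the group of van Geemen and Nygaard. The indices in $\Gamma^*$ are $12\,288$, $3\,072$ and $192$, and none of the three groups contains another one.

Let $X(\Gamma)$ be the Satake compactification of $\mathbb H_2/\Gamma$. A *weak Calabi–Yau model* is a compact complex manifold, bimeromorphic to $X(\Gamma)$, with $b_1=0$ and with a nowhere vanishing holomorphic three-form. The main theorem of [FS2] provides such a model if $\Gamma'\subset\Gamma\subset\Gamma^*$. The later papers [CFS] and [FS3] study Hodge numbers and projectivity for these same groups. We prove:

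**Theorem.** *Let $\Gamma\subset\Gamma^*$ be a subgroup of finite index.*

1. *If $\Gamma$ contains one of the groups $\Gamma'$, $\Gamma''$, $\Gamma'''$, then $X(\Gamma)$ has a weak Calabi–Yau model.*
2. *If $\Gamma$ is normal in $\Gamma^*$ and contains none of them, then $X(\Gamma)$ is of general type.*

*Hence $\Gamma'$, $\Gamma''$, $\Gamma'''$ are precisely the minimal ones among the normal subgroups of finite index that have a weak Calabi–Yau model.*

**Supplement.** *In the first part, $\Gamma''$ can be replaced by its subgroup of index four defined by*
$$b_{12}\equiv0\bmod4,\qquad c_{11}+c_{12}\equiv0\bmod8 .$$
*For the groups $\Gamma''$ and $\Gamma'''$ themselves the model can be chosen projective.*

If $\Gamma$ does not contain $\Gamma'$, the model cannot be a desingularization of $X(\Gamma)$. The form $\omega$ then vanishes along some Humbert surfaces, and these have to be contracted. Contractions of this kind were used by Gritsenko and Hulek [GH] for the Barth–Nieto variety, and section 4 starts from their idea. The group $\Gamma'''$ is treated in sections 5 and 6 by means of explicit equations.

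The second part of the theorem is proved in section 7, by estimates in the manner of Tai [Ta]. It may be compared with Borisov's theorem [Bo] that only finitely many subgroups of finite index in $\mathrm{Sp}(2,\mathbb Z)$ give a variety which is not of general type. For subgroups that are not normal we obtain sufficient conditions, but not a complete classification.

## 1. The three groups

We recall some facts from [FS1] and [FS2]. The theta constants
$$Y_0,\dots,Y_3=\vartheta\Bigl[{0\atop b}\Bigr](Z),\qquad X_0,\dots,X_3=\vartheta\Bigl[{a\atop 0}\Bigr](2Z)\qquad(a,b=00,10,01,11)$$
identify $X(\Gamma')$ with the complete intersection $\mathcal X\subset\mathbb P^7$ of the four quadrics $Y_b^2=\sum_a(-1)^{{}^tab}X_a^2$. Its singularities are isolated. The group $\Gamma'$ is normal in $\hat\Gamma$ and has index $12\,288$ in $\Gamma_0$. We put
$$\sqrt2\,\Theta_1=\vartheta\Bigl[{10\atop00}\Bigr]\vartheta\Bigl[{10\atop01}\Bigr],\quad
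\sqrt2\,\Theta_2=\vartheta\Bigl[{01\atop00}\Bigr]\vartheta\Bigl[{01\atop10}\Bigr],\quad
\sqrt2\,\Theta_3=\vartheta\Bigl[{11\atop00}\Bigr]\vartheta\Bigl[{11\atop11}\Bigr]$$
and $T=\Theta_1\Theta_2\Theta_3$. This is a cusp form, so $\omega$ is holomorphic on every smooth model of $X(\Gamma)$, $\Gamma\subset\Gamma^*$. Smooth models of Siegel threefolds always have $b_1=0$, and we will not mention this condition again.

The zeros of $T$ are simple. They form the disjoint union of the $\Gamma_0$-translates of the diagonal $z_1=0$, which we call *mirrors*. Each mirror is the fixed point set of a conjugate of the reflection $\sigma:z_1\mapsto-z_1$. The eigenlattices of this conjugate give an orthogonal decomposition $\mathbb Z^4=L\oplus L'$. Two primitive vectors $v,v'$ are called *neighbours* if $v\in L$ and $v'\in L'$ for some mirror. The stabilizer of the diagonal in $\Gamma_0$ is generated by $\Gamma_{1,0}[2]\times\Gamma_{1,0}[2]$ and $z_0\leftrightarrow z_2$.

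A primitive vector $v=(x,y)\in\mathbb Z^2\times\mathbb Z^2$ has *type 1* if $y$ is even and *type 2* otherwise. We put
$$\tau_v=\begin{pmatrix}E-x\,{}^ty&x\,{}^tx\\-y\,{}^ty&E+y\,{}^tx\end{pmatrix},\qquad
t_v=\begin{cases}\tau_v&\text{(type 1)},\\ \tau_v^2&\text{(type 2)},\end{cases}\qquad u_v=t_v^2 .$$
Then $m=t_{(e_1,0)}t_{(0,e_2)}$. We write $u=u_{(e_1,0)}$.

The group $\Gamma_0$ is transitive on the vectors of each type. Conjugation by $J$ permutes the $t_v$ and interchanges the types. Since $z_0\mapsto z_0+1$ changes the sign of $T$, no $t_v$ lies in $\Gamma^*$. This gives:

**1.1 Remark.** *If a normal subgroup of $\Gamma^*$ contains an element that commutes with some $t_v$, then it contains all $\hat\Gamma$-conjugates of this element. This applies to $\sigma$, $u$ and $m$.*

Let $P\subset\Gamma_0$ be the subgroup of index $6$ defined by $A\equiv E\bmod 2$. We use Mennicke's theorem [Me] that the principal congruence subgroup $\Gamma_2[l]$ is generated by the $\tau_v^l$.

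**1.2 Proposition.** *A normal subgroup $\Gamma\subset\Gamma^*$ of finite index contains $\Gamma'$, $\Gamma''$, $\Gamma'''$ if and only if it contains $\sigma$, $u$, $m$, respectively. The group $\Gamma'''$ lies in $P$ and has index at most $32$ there.*

*Proof.* We know $\sigma\in\Gamma'$. Conversely, let $\sigma\in\Gamma$. Since $\omega$ is invariant, the reflections in the mirrors are the only nontrivial elements of $\Gamma^*$ that fix a surface pointwise. They all lie in $\Gamma\cap\Gamma'$. So $X(\Gamma\cap\Gamma')\to\mathcal X$ is unramified in codimension one, and hence étale over the regular locus. This locus is simply connected by the Lefschetz theorem, because a general hyperplane section is a smooth complete intersection surface. Hence $\Gamma'\subset\Gamma$.

The group generated by the $u_v$ contains $\Gamma_2[4]$ by Mennicke's theorem. Its image mod $4$ consists of the translations by even matrices. So it is $\Gamma''$. The case of $m$ is the definition of $\Gamma'''$.

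By the same theorem, $P$ is generated by the $t_v$. The group $\Gamma_0$ is generated by the upper translations, the lower translations with even $C$, and the unimodular substitutions. Therefore the upper and lower translations generate a normal subgroup of $\Gamma_0$. It contains all $t_v$, so it equals $P$.

In $P/\Gamma'''$ we have $t_{(e_1,0)}=t_{(0,e_2)}^{-1}$. This class commutes with both kinds of translations and hence is central. By conjugation, all $t_v$ are central and each $t_{(0,y)}$ is the class of an upper translation. So $P/\Gamma'''$ is abelian and is a quotient of the lattice of integral symmetric matrices $S=(S_0,S_1,S_2)$. The matrices $US\,{}^tU-S$ with $U\equiv E\bmod2$ lie in the kernel. Their span contains $(4,0,0)$, $(0,2,0)$ and $(0,0,4)$. ∎

## 2. The zero-dimensional cusps

A zero-dimensional cusp corresponds to a primitive isotropic lattice $\Lambda\subset\mathbb Z^4$ of rank two. We choose a basis of $\Lambda$ and move the cusp to infinity by an element of $\mathrm{Sp}(2,\mathbb Z)$, transforming all groups and forms along with it. We identify the translation $Z\mapsto Z+S$ with $S$. Then $\tau_v=v\,{}^tv$ for $v\in\Lambda=\mathbb Z^2$. Igusa's decomposition of the positive cone consists of the cones spanned by $\tau_v,\tau_{v'},\tau_{v+v'}$, where $v,v'$ is a basis. There are two $\hat\Gamma$-classes of cusps.

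*First class.* All primitive vectors of $\Lambda$ have the same type. The standard cusp is a representative, and its translations in $\hat\Gamma$ are the integral $S$. We call the Igusa cones *chambers*. They are all equivalent to the one spanned by
$$(2,0,0),\qquad(0,0,2),\qquad(2,2,2).\tag{1}$$

*Second class.* The lattice has a basis whose first vector has type 2 and whose second vector has type 1. The translations in $\hat\Gamma$ are the integral $S$ with even $S_0$. The substitution $S\mapsto US\,{}^tU$ comes from $\Gamma_0$ if $U$ fixes the second basis vector mod $2$. Here a *chamber* is the union of two Igusa cones whose common face belongs to two vectors of type 2. All chambers are equivalent to the cone over the square with vertices
$$u_1=(4,0,0),\quad u_2=(0,0,2),\quad u_3=(4,4,4),\quad u_4=(8,4,2).\tag{2}$$
Its *centre* is $c=(u_1+u_3)/2=(u_2+u_4)/2=(4,2,2)$.

The vectors in (1) and (2) are elements $u_v$. The two-dimensional faces of the chambers, called *walls*, are exactly the cones spanned by $u_v,u_{v'}$ for neighbours $v,v'$. Hence the decomposition into chambers is invariant under $\hat\Gamma$.

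For a modular form $F=\sum a(Q)e^{2\pi i\operatorname{tr}(QZ)}$ and $S\ge0$ we put
$$\operatorname{ord}_SF=\min\{\operatorname{tr}(QS);\ a(Q)\neq0\},\qquad \varphi(S)=\operatorname{ord}_ST.$$
The order is superadditive in $S$. We also need the forms of weight four
$$\Phi=16(X_0X_1X_2X_3)^2,\qquad\Psi=(Y_0Y_1Y_2Y_3)^2 .$$
They are invariant under $\Gamma_0$. The theta inversion formula shows that $J$ interchanges them.

**2.1 Lemma.** *The function $\varphi$ is linear on each chamber, and $\varphi(u_v)=1$. The forms $\Phi$ and $\Psi$ have order at least $2$ at the centre of a square.*

*Proof.* The order of a theta constant is linear on each Igusa cone. At $\tau_v$ it is $1/8$ for four of the ten theta constants and $0$ for the others (compare [FS1], section 2). For type 1 these four are factors of $T$. For type 2, two of them are factors of $T$ and two are among the $Y_i$. This gives $\varphi(u_v)=1$. Linearity on a square follows from $u_1+u_3=u_2+u_4$.

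We also see that $\Psi$ has order $2$ at $u_1$ and $u_3$. Applying $J$, we find that $\Phi$ has order $2$ at $u_2$ and $u_4$. Now use superadditivity. ∎

**2.2 Lemma.** *Let $\Gamma$ be a normal subgroup of $\Gamma^*$ that contains neither $u$ nor $m$. If $\Gamma$ contains a translation $S\geq0$ with $\varphi(S)=1$ at some cusp, then $S$ is the centre of a square.*

*Proof.* By 1.1 we may assume that $S$ lies in the convex hull of (1) or of (2). It is not a vertex, since $u\notin\Gamma$.

The remaining lattice points of the triangle are $(1,0,1)$, $(2,1,1)$ and $(1,1,2)$. They are conjugate to each other, and
$$(1,0,1)+(2,1,1)-(1,1,2)=u.$$
So they are excluded.

The remaining lattice points of the square are the midpoints of the edges, the centre, and the four points $(c+u_i)/2$. A midpoint of an edge equals $t_vt_{v'}$ for neighbours of different types, so it is conjugate to $m$. The matrices
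$$U=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}1&0\\1&-1\end{pmatrix},\quad\begin{pmatrix}-1&2\\0&1\end{pmatrix}$$
show that in each of the equations
$$(4,3,3)+(4,-1,1)-2\,(4,1,1)=u_2,\qquad(6,3,2)+(2,-1,2)-2\,(2,1,2)=u_1$$
the three points on the left are conjugate. This excludes the four points $(c+u_i)/2$. ∎

## 3. Crepant resolutions and quotients of a node

By a *volume form* on a normal threefold we mean a holomorphic three-form without zeros on the regular locus. A resolution is crepant if the volume form stays a volume form. We use two known results (see [BKR], and [FS2], section 4).

**3.1 Theorem.**

1. *The quotient of a smooth threefold by a finite group that preserves a volume form has a crepant resolution. In the quasi-projective case the resolution can be chosen projective.*
2. *A normal threefold with a volume form has a crepant resolution in the category of complex spaces if each point has a neighbourhood with such a resolution.*

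The next proof iterates two of the constructions in [FS2], section 5.

**3.2 Lemma.** *Let $X$ be a threefold whose only singularities are nodes, and let $G$ be a finite group of automorphisms that preserves a volume form. Assume that the stabilizers of the nodes are $2$-groups. Then $X/G$ has a crepant resolution.*

*Proof.* By 3.1 and the equivariant Morse lemma we may assume that $X\subset\mathbb C^4$ is a quadric cone and that $G$ is a linear $2$-group. We use induction on its order. For trivial $G$ we take a small resolution.

Otherwise let $\iota\in G$ be a central involution. It multiplies the quadratic form by a sign $\mu$, and the invariance of the volume form gives $\det\iota=\mu$. If $\mu=-1$, then both eigenspaces are isotropic, hence of dimension two, and $\det\iota=1$. This is a contradiction. So in suitable coordinates $X$ is given by $xy=zw$, and $\iota$ is either $-1$ or $(x,y,z,w)\mapsto(-x,-y,z,w)$.

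We blow up the fixed space of $\iota$ in $\mathbb C^4$, take the strict transform of $X$, and divide by $\iota$. In the first case we get the total space of the canonical bundle of $\mathbb P^1\times\mathbb P^1$. In the second case we get two charts of the form $pt=zw$, where $p=x^2$ and $t=y/x$. In both cases the volume form stays a volume form, there are at most nodes, and $G/\langle\iota\rangle$ acts. The induction hypothesis applies. ∎

## 4. The group Γ″ and some of its subgroups

**4.1 Theorem.** *Let $\Gamma\subset\Gamma^*$ be of finite index. Assume that for any two neighbours $v,v'$ at least one of $u_v,u_{v'}$ lies in $\Gamma$. Then $X(\Gamma)$ has a weak Calabi–Yau model.*

*Proof.* Put $\Gamma_1=\Gamma\cap\Gamma''$. Let $w_v$ be the least positive exponent with $u_v^{w_v}\in\Gamma$. We call $v$ *ramified* if $w_v>1$. We will construct a model of $X(\Gamma_1)$ to which 3.2 applies.

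*First step: a toroidal compactification.* Up to a common sign, the eigenvalues of an element of $\Gamma''$ are congruent to $1$ mod $2\sqrt2$. To see this, conjugate so that $B,C$ become $\sqrt2B$, $C/\sqrt2$. Hence $\Gamma''$ is neat, and the toroidal compactifications of $\mathbb H_2/\Gamma_1$ are locally isomorphic to the corresponding toric varieties [AMRT].

We take the decomposition into chambers. Each square that has a ramified vertex is cut along the diagonal which avoids the ramified vertices. This is possible by assumption. The resulting decomposition is $\Gamma$-invariant, and each of its cones has at most one ramified vertex.

The translation lattice of $\Gamma''$ has as a basis the three vectors (1), or any three of the vectors (2). So in each simplicial cone of dimension three the vectors $w_vu_v$ are a basis of the translation lattice of $\Gamma_1$. The compactification $\bar X$ is therefore smooth, except for nodes that come from uncut squares. The boundary divisors $D_v$ with ramified $v$ are smooth and pairwise disjoint, and they contain no node. By 2.1,
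$$(\omega)=\sum H+\sum(w_v-1)D_v,\tag{3}$$
where $H$ runs through the closures of the images of the mirrors.

As in the well-known case of Igusa's compactification, the $H$ are smooth and disjoint, are transversal to the boundary strata, and avoid the zero-dimensional strata. This can be read off from the lowest terms of $T$:

- Near the point that belongs to a three-dimensional cone, $T$ is a monomial times a unit.
- Along the curve of a wall, its lowest term is a monomial times $e^{\pi iz_1}-e^{-\pi iz_1}$. Along the curve of a diagonal it is a monomial.
- Along the rest of $D_v$, its lowest Fourier–Jacobi coefficient is a unit times Jacobi's odd theta function.

*Second step: contraction of the mirrors.* The stabilizer of the diagonal in $\Gamma''$ is $\Delta\times\Delta$, where
$$\Delta=\Bigl\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}(2,\mathbb Z);\ a\equiv d\equiv1,\ c\equiv0\bmod4,\ b\equiv0\bmod2\Bigr\}.$$
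This is a torsion free group of genus zero with four cusps. So it is generated by its primitive parabolic elements, and these are the $u_v^{\pm1}$ that it contains.

Consider a mirror with decomposition $L\oplus L'$. One of the two lattices, say $L$, has no ramified vector. The stabilizer of the mirror in $\Gamma_1$ then contains $\Delta\times1$, so it has the form $\Delta\times\Delta'$. Hence $H\cong\mathbb P^1\times C$, where $C$ is the modular curve of $\Delta'$. A general line $l=\mathbb P^1\times\{pt\}$ meets no ramified $D_v$. Adjunction and (3) give $-2=2H\cdot l$, so $H\cdot l=-1$.

If $L'$ has no ramified vector either, then $H\cong\mathbb P^1\times\mathbb P^1$ has normal bundle $\mathcal O(-1,-1)$ and meets no other component of (3). We contract it to a node.

Otherwise we contract the lines $l$. By the criterion of Fujiki and Nakano [FN], this is the inverse of the blow-up of a smooth curve in a manifold. These contractions involve no choice, so they are compatible with $\Gamma$.

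*Third step: contraction of the ramified boundary.* Let $v$ be ramified. For each mirror with $v\in L'$, the group $\Gamma_1$ contains the factor $\Delta$ that belongs to $L$. Hence $D_v$ is an elliptic surface over the modular curve $\mathbb P^1$ of $\Delta$. The mirrors cut out disjoint sections $l_1,\dots,l_n$, $n\ge1$. These are among the lines just contracted, and their self-intersection on $D_v$ is $-1$.

The singular fibres are cycles of rational curves. Each of their components belongs to a wall, because the diagonals avoid $v$. So each component meets some $l_i$, and in particular it is reduced. Thus $D_v$ is a relatively minimal elliptic surface over $\mathbb P^1$ with a section of self-intersection $-1$. Its canonical class is $-\mathfrak f$, where $\mathfrak f$ is a fibre.

The second step transforms $D_v$ into the smooth surface $\bar D_v$ in which the $l_i$ are blown down. Different $\bar D_v$ are still disjoint. The pull-back of $-K_{\bar D_v}$ is $\mathfrak f+\sum l_i$. It has square $n>0$ and is positive on every irreducible curve other than the $l_i$. So $\bar D_v$ is a del Pezzo surface.

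By (3) and adjunction, its canonical bundle is the $w_v$-th power of its normal bundle. Since $w_v>1$, it is either $\mathbb P^1\times\mathbb P^1$ with normal bundle $\mathcal O(-1,-1)$, or $\mathbb P^2$ with normal bundle $\mathcal O(-1)$. We contract it to a node or to a smooth point.

*Fourth step: the quotient.* We now have a compact threefold with at most nodes. The form $\omega$ is a volume form on it, and $\Gamma/\Gamma_1$ acts. This group is contained in $\Gamma^*/\Gamma''$, which has order $2^{10}\cdot3$.

An element of order three is represented in $\Gamma_0\setminus P$. It permutes the three classes mod $2$ of type 1 cyclically, and it fixes no nonzero vector of $\mathbb F_2^4$. On the other hand, each node determines such a vector:

- for a square, the class of its vertices of type 1;
- for a mirror, the sum of the classes of type 1 in $L$ and $L'$;
- for $D_v$, the class of $v$.

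So the stabilizers of the nodes are $2$-groups, and 3.2 applies. ∎

Theorem 4.1 covers all groups that contain $\Gamma''$. Consider now the subgroup of the Supplement. It is the kernel of the surjective homomorphism
$$\Gamma''\longrightarrow\mathbb F_2^2,\qquad M\longmapsto\bigl(b_{12}/2,\ (c_{11}+c_{12})/4\bigr).$$
Its ramified vectors are those of type 1 with $x\equiv(1,1)$ and those of type 2 with $y\equiv(1,0)$ mod $2$. No two of them are neighbours:

- Two of type 1 are congruent mod $2$.
- Two of type 2 have a sum with even $y$, which is impossible for vectors of type 2 in $L$ and $L'$.
- Two of different types have odd symplectic product.

So 4.1 applies to every subgroup of $\Gamma^*$ that contains this kernel.

**4.2 Proposition.** *The variety $X(\Gamma'')$ has a projective Calabi–Yau model.*

*Proof.* We use Igusa's decomposition instead of the chambers. The compactification is then smooth and projective, and $(\omega)=\sum H$ is a disjoint union of quadrics with normal bundle $\mathcal O(-1,-1)$.

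For $v\in L$, the divisor $D_v$ has positive degree on one ruling of $H$ and degree zero on the other, because no vector of $L'$ is congruent to $v$ mod $2$. So the two rulings are numerically independent. By Mori's classification of extremal contractions [Mo], an extremal ray blows down one of the $H$ to a curve, and the result is smooth and projective. We repeat this until no $H$ is left. ∎

## 5. Equations for the group Γ‴

Put $a_i=X_i^2$. For $\{i,j,k\}=\{1,2,3\}$ we consider the forms of weight two
$$\theta_i=2(a_0a_i-a_ja_k),\quad f_i=2(a_0a_i+a_ja_k),\quad g_i=a_0^2+a_i^2-a_j^2-a_k^2,\quad R=a_0^2+\dots+a_3^2 .$$
The classical theta relations give $\theta_i=\Theta_i^2$. One verifies by expansion that
$$f_i^2=\Phi+\theta_i^2,\qquad g_i^2=\Psi+\theta_i^2,\qquad f_ig_i=R\theta_i+\theta_j\theta_k,$$
$$f_1f_2f_3=R\Phi-T^2,\qquad\Phi+\Psi=R^2-\theta_1^2-\theta_2^2-\theta_3^2 .$$
Let $\ell=a_0\pm a_1\pm a_2\pm a_3$ run through the four linear forms with an odd number of minus signs. With the same signs we have
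$$\ell^2=R\pm\theta_1\pm\theta_2\pm\theta_3,\qquad\prod\ell=\Psi-\Phi.\tag{4}$$

Our coordinates will be $\Phi$, $\Psi$ and the following forms of weight four:
$$s_0=\Phi+\Psi,\quad s_i=\theta_j\theta_k,\quad\alpha_i=\Theta_j\Theta_kf_i,\quad\beta_i=\Theta_j\Theta_kg_i,\quad W=4\prod_{n=0}^3X_nY_n.$$
The identities above imply
$$\begin{aligned}
&\alpha_i^2=s_i\Phi+s_js_k,\qquad\beta_i^2=s_i\Psi+s_js_k,\qquad 2\alpha_i\beta_i=W^2+s_i^2-s_j^2-s_k^2,\\
&W^2=\Phi\Psi=2RT^2+s_1^2+s_2^2+s_3^2,\\
&(RT^2)^2=s_0s_1s_2s_3+s_1^2s_2^2+s_1^2s_3^2+s_2^2s_3^2,\\
&\Phi W^2=\Phi\,(s_1^2+s_2^2+s_3^2)+2s_1s_2s_3+2\alpha_1\alpha_2\alpha_3 .
\end{aligned}\tag{5}$$

The two factors of $m$ multiply the forms by the following constants. The first line is read off from the Fourier series, and the second follows by conjugation with $J$ and $z_0\leftrightarrow z_2$.

| | $\Theta_1,\Theta_2,\Theta_3$ | $f_1,f_2,f_3$ | $g_1,g_2,g_3$ | $W$ |
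|---|---|---|---|---|
| $t_{(e_1,0)}$ | $i,\,1,\,i$ | $-1,\,1,\,-1$ | $1,\,1,\,1$ | $-1$ |
| $t_{(0,e_2)}$ | $i,\,1,\,i$ | $1,\,1,\,1$ | $-1,\,1,\,-1$ | $-1$ |

So all our forms of weight four are invariant under $m$. The group $\hat\Gamma$ permutes them up to constant factors. Hence they are invariant under $\Gamma'''$.

Both $\sigma$ and $u$ change the sign of $\alpha_1/\Phi$, so neither lies in $\Gamma'''$. We also have $m\notin\Gamma_2[2]$, $u\notin\Gamma'$ and $\sigma\notin\Gamma''$. Thus none of the three groups contains another one.

**5.1 Lemma.** *We have $[P:\Gamma''']=32$. The function field of $X(\Gamma''')$ is generated by the quotients of $\Phi,s_1,s_2,s_3,\alpha_1,\alpha_2,\alpha_3,W$.*

*Proof.* Let $\mathcal F$ be the field generated by these quotients. It contains the field $\mathcal F_0$ generated by the quotients of the $P$-invariant forms $\Phi$, $\Psi$ and $\theta_i^2=s_js_k/s_i$.

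By (4), the forms $R^2,\theta_1^2,\theta_2^2,\theta_3^2$, which have degree $8$, have no common zero on $\mathcal X$. So the function field of $\mathcal X$ has degree $16\cdot8^3$ over the field of their quotients. The field $\mathcal F_0$ has degree at least four over the latter. Indeed, by (5) it involves $RT^2$, which is odd in $R$. It also involves $\prod\ell$, which is not a function of the $\ell^2$. Since $16\cdot8^3/4=2048=[P:\Gamma']$, the field $\mathcal F_0$ is the function field of $X(P)$.

The translations $t_{(x,0)}$ act on $(\alpha_1,\alpha_2,\alpha_3;W)$ by $(-i,-1,-i;-1)$ and its two cyclic variants. These generate a group of order $32$. Hence $[\mathcal F:\mathcal F_0]\geq32$, and 1.2 finishes the proof. ∎

Let $\mathcal M$ be the normalization in $\mathcal F$ of the projective space with coordinates $(s_0:s_1:s_2:s_3)$. This is a projective model of $X(\Gamma''')$ on which $\hat\Gamma$ acts. By (5), all our forms of weight four are integral over $\mathbb C[s_0,\dots,s_3]$.

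**5.2 Proposition.** *The form $\omega$ is a volume form on $\mathcal M$. Moreover:*

1. *The part $s_1s_2s_3\neq0$ is the quotient of $\{Z\in\mathbb H_2;\ T(Z)\ne0\}$ by $\Gamma'''$.*
2. *At a point where some but not all of $s_1,s_2,s_3$ vanish, $\mathcal M$ is smooth, or it is locally given by $xy=zw$ or $xy=z^2w^2$. The coordinates $x,y,z,w$ can be chosen as rational functions.*
3. *There are two points with $s_1=s_2=s_3=0$, namely a point $o$ with $\Phi\neq0$ and the point $J(o)$.*

*Proof.* 1) By (4), the map $(R:\theta_1:\theta_2:\theta_3)$ from $X(\Gamma''')$ to $\mathbb P^3$ is finite. The part $\theta_1\theta_2\theta_3\ne0$ of this space is finite over the part $s_1s_2s_3\ne0$ of the $s$-space. Since $T$ is a cusp form, the claim follows.

2) Assume first that $\Phi\ne0$, and set $\Phi=1$. By 5.1, this part of $\mathcal M$ maps finitely and birationally onto a component of the threefold
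$$\alpha_i^2=s_i+s_js_k,\qquad W^2=\Psi=s_1^2+s_2^2+s_3^2+2s_1s_2s_3+2\alpha_1\alpha_2\alpha_3\tag{6}$$
in $\mathbb C^7$. The map is a local isomorphism wherever this threefold is normal.

Let $s_1=0$ and $s_2s_3\neq0$. The $\alpha_i$ are nonzero, so they are locally functions of $s_1,s_2,s_3$. At the point we have $\alpha_1\alpha_2\alpha_3=\varepsilon s_2s_3$ with $\varepsilon=\pm1$. We compute
$$\Psi=(s_2+\varepsilon s_3)^2,\qquad\partial\Psi/\partial s_1=\varepsilon(1+\Psi).$$
So the point is smooth.

Let $s_2=s_3=0$ and $s_1\ne0$. Then $\alpha_1$ and $W$ are nonzero and can be eliminated. If $s_1\neq\pm1$, the two remaining equations can be solved for $s_2,s_3$, and the point is smooth. If $s_1=\varepsilon=\pm1$, we write them as
$$\alpha_2^2+\varepsilon\alpha_3^2=(s_2+\varepsilon s_3)(1+\varepsilon s_1),\qquad\alpha_2^2-\varepsilon\alpha_3^2=(s_2-\varepsilon s_3)(1-\varepsilon s_1).$$
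The first eliminates $s_2+\varepsilon s_3$, and the second describes a node.

The case $\Psi\ne0$ follows by applying $J$.

There remains the case $\Phi=\Psi=s_1=0$. Then (5) gives $s_2^2=s_3^2\neq0$, and we set $s_2=1$. By (5), the functions $\alpha_2,\beta_2,s_1,s_3,\alpha_1,W$ generate $\mathcal F$. With $\Phi=\alpha_2^2-s_1s_3$ and $\Psi=\beta_2^2-s_1s_3$ they satisfy
$$2\alpha_2\beta_2=\Phi\Psi+1-s_1^2-s_3^2,\qquad\alpha_1^2=s_1\Phi+s_3,\qquad W^2=\Phi\Psi .$$
The first two equations eliminate $s_3$ and $\alpha_1$. Put $p=s_1s_3-(\alpha_2^2+\beta_2^2)/2$. The last equation becomes
$$4(p-W)(p+W)=(\alpha_2-\beta_2)^2(\alpha_2+\beta_2)^2.$$
This singularity is normal, so it is the singularity of $\mathcal M$.

3) This follows from (5) and (6).

It remains to show that $\omega$ does not vanish along a divisor over $s_1=0$. Write $\Omega_a=\sum\pm a_0\,da_1\wedge da_2\wedge da_3$, and define $\Omega_s$ in the same way. By [FS2], Lemma 1.2, $\omega$ is a constant multiple of $\Omega_a/W$. Up to constants, the Jacobian of $a\mapsto(R,\theta)$ is $\Psi-\Phi$ by (4), and that of $(R,\theta)\mapsto s$ is $RT^2$. So
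$$\omega=\text{const}\cdot\frac{\Omega_s}{RT^2\,(\Psi-\Phi)\,W}.$$
At a general point over $s_1=0$ we have
$$RT^2=\pm s_2s_3,\qquad W^2=(s_2\pm s_3)^2,\qquad(\Psi-\Phi)^2=s_0^2-4W^2.$$
These are nonzero, and so are the $\alpha_i$. Hence $\mathcal M\to\mathbb P^3$ is unramified there, and $\omega$ does not vanish. ∎

## 6. Some quotients of the singularity $o$

Near $o$, the equations (6) can be solved for $s_i=\alpha_i^2+\cdots$. So the germ $(\mathcal M,o)$ is the hypersurface $W^2=\Psi(\alpha_1,\alpha_2,\alpha_3)$.

The group $N=(P\cap\Gamma^*)/\Gamma'''\cong(\mathbb Z/4\mathbb Z)^2$ fixes $W$. It acts on $\alpha$ by all diagonal matrices of determinant one whose entries are fourth roots of unity. Therefore
$$\Psi=\alpha_1^4+\alpha_2^4+\alpha_3^4+2\alpha_1\alpha_2\alpha_3+\Pi(\alpha_1^4,\alpha_2^4,\alpha_3^4,\alpha_1\alpha_2\alpha_3),\tag{7}$$
where $\Pi$ is a power series of order at least two.

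The stabilizer of $o$ in $\Gamma^*$ is $\Gamma_0\cap\Gamma^*$. It acts on $\alpha$ by monomial matrices that preserve $\Psi$, hence through $N\rtimes S_3$. It multiplies $W$ by the determinant, since $\omega$ is a unit times $d\alpha_1\wedge d\alpha_2\wedge d\alpha_3/W$. Let $N_2\subset N$ be the subgroup of sign changes.

**6.1 Lemma.** *The germ $(\mathcal M,o)$ has a small resolution on which $N_2\rtimes S_3$ acts.*

*Proof.* For cyclic $(i,j,k)$ put
$$x_i=\alpha_i+\alpha_j\alpha_k,\qquad q_i=\alpha_j^2-\alpha_k^2,\qquad I_i=(x_i,\,W-q_i).$$
On $x_i=0$ we have $s_i=0$, $s_j=\alpha_j^2$ and $s_k=\alpha_k^2$, so $\Psi=q_i^2$ there. Thus $I_i$ is the ideal of a surface in $\mathcal M$. The group $N_2\rtimes S_3$ permutes the $I_i$. Hence it acts on the normalized blow-up $\mathcal M_3$ of $I_1I_2I_3$.

We first study the blow-up $\mathcal M_2$ of $I_1I_2$. Put $e=(1-\alpha_3^2)^{-1}$. Then $q_1+q_2=e(x_2^2-x_1^2)$, so we can define
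$$q=q_1+ex_1^2=-q_2+ex_2^2.$$
The function $\Psi-q^2$ is divisible by $x_1$ and by $x_2$. Hence the equation of $\mathcal M$ takes the form
$$(W-q)(W+q)=x_1x_2h,\qquad h=2\alpha_3+\cdots.$$
We use $x_1,x_2,h$ as coordinates. The ideals are $I_1=(x_1,W-q)$ and $I_2=(x_2,W+q)$. The first is principal outside $o$, since $x_1=q=x_2h=0$ has no other solution near $o$. The same holds for the second. Put $\xi=(W-q)/x_1$ and $\eta=(W+q)/x_2$.

Where $\xi$ and $\eta$ are finite, we have $h=\xi\eta$, and $\mathcal M_2$ is the hypersurface
$$x_2\eta-x_1\xi=2q(x_1,x_2,\xi\eta).$$
Here $q$ vanishes to second order at $o$. So along the fibre $x_1=x_2=\xi\eta=0$ this hypersurface is smooth, except for a node at $\xi=\eta=0$.

Near $\xi=\infty$ the equations are $x_1=\xi^{-1}(W-q)$ and $W+q=\xi^{-1}x_2h$. They define a smooth variety on which $\eta=\xi^{-1}h$ is regular. The case $\eta=\infty$ is symmetric. Thus $\mathcal M_2$ has exactly one node, and its fibre over $o$ consists of the two coordinate axes of $\mathbb P^1\times\mathbb P^1$.

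The functions $\xi_i=(W-q_i)/x_i$ map the fibre of $\mathcal M_3$ finitely to $(\mathbb P^1)^3$. On the fibre, $\xi_1=\xi$ and $\xi_2=\eta$. Applying the above to each pair of indices, we see that the image consists of the three coordinate axes. So the projective morphism $\mathcal M_3\to\mathcal M_2$ is small and is not an isomorphism. It must be a small resolution of the node. ∎

**6.2 Lemma.** *Let $G\subset N\rtimes S_3$ be a $2$-group with $G\cap N\neq1$. Then $(\mathcal M,o)/G$ has a crepant resolution.*

*Proof.* The normal subgroup $G\cap N$ contains a central involution of $G$, say $\iota=\operatorname{diag}(-1,-1,1)$. We blow up the singular line of $\mathbb C^3/\iota$. One of the two symmetric charts has the coordinates $p=\alpha_1^2$, $t=\alpha_2/\alpha_1$, $z=\alpha_3$. By (7) we obtain a modification of $\mathcal M/\iota$ with the equation
$$W^2=p^2(1+t^4)+z^4+2ptz+\Pi(p^2,p^2t^4,z^4,ptz).$$
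The form $\omega$ is a unit times $dp\wedge dt\wedge dz/W$. Next we blow up the fibre $p=z=W=0$ over $o$.

In the chart $p=zp'$, $W=zW'$ we get
$$W'^2=p'\bigl(p'(1+t^4)+2t\bigr)+z^2(1+\rho),$$
where $\rho$ vanishes at the origin. On $z=0$ the only singularity is a node at the origin.

In the chart $z=pz'$, $W=pW'$ we get
$$W'^2=1+t^4+2tz'+p^2(\cdots).$$
This is smooth at the remaining points $p=z'=0$.

In both charts $\omega$ is a volume form. Both modifications are compatible with $G/\langle\iota\rangle$. So 3.2 applies. ∎

**6.3 Theorem.** *For every group $\Gamma$ between $\Gamma'''$ and $\Gamma^*$, the variety $X(\Gamma)$ has a weak Calabi–Yau model. For $\Gamma=\Gamma'''$ there is a projective one.*

*Proof.* If $\Gamma/\Gamma'''$ contains $N$, then $\Gamma\supset P\cap\Gamma^*\supset\Gamma'$, and the theorem of [FS2] applies. Otherwise we show that $\mathcal M/\Gamma$ has a crepant resolution. By 3.1 this is a local question, and it is settled at the points of 5.2, 1).

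Consider a point as in 5.2, 2). The group $\Gamma^*/\Gamma'''$ has order $2^6\cdot3$, and its elements of order three permute $s_1,s_2,s_3$ cyclically up to sign. So the stabilizer of the point is a $2$-group, and 3.2 handles the nodes.

The singularity $xy=z^2w^2$ is the quotient of the node $x'y'=zw$ by $(x',y')\mapsto(-x',-y')$. Over the regular locus this is the universal covering. So the stabilizer lifts to a $2$-group acting on the node, and 3.2 applies again.

Finally let $G$ be the stabilizer of $o$ in $\Gamma/\Gamma'''$. There are two cases.

- Suppose that $G\cap N\subset N_2$. The image of $G$ in $(N\rtimes S_3)/N_2\cong S_4$ then meets the normal four-group trivially, so it fixes one of the four letters. Hence $G$ is conjugate to a subgroup of $N_2\rtimes S_3$. We apply 6.1 and 3.1.
- Suppose that $G\cap N\not\subset N_2$. If $G$ had an element of order three, then $G\cap N$ would map onto $N/N_2$. It would then equal $N$, which we excluded. So $G$ is a $2$-group, and 6.2 applies.

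The point $J(o)$ is treated by conjugation.

For the projectivity we use the following facts ([Ko], and [KM], chapter 6). A quasi-projective threefold with canonical singularities has a projective crepant modification which is $\mathbb Q$-factorial and terminal. Any two such modifications are connected by flops, and flops preserve smoothness.

It is therefore enough that each point of $\mathcal M$ has a Zariski neighbourhood with a projective crepant resolution. In 5.2, 1) this follows from 3.1. In 5.2, 2) the rational coordinates give an étale map to $xy=zw$ or $xy=z^2w^2$, and these toric varieties have projective crepant resolutions. At $o$ we use 6.1, where the $I_i$ are generated by regular functions. ∎

Together with section 4 and the theorem of [FS2], this proves the first part of the Theorem and the Supplement.

## 7. The other normal subgroups

Let $\Gamma\subset\Gamma^*$ be a normal subgroup of finite index that contains none of $\Gamma',\Gamma'',\Gamma'''$. By 1.2 it contains none of $\sigma,u,m$. We will construct pluricanonical forms by means of
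$$\Xi=\Psi-\Phi.$$
This form of weight four is invariant under $\Gamma_0$ and changes sign under $J$.

Let $\mathcal E$ be a prime divisor on a smooth projective model of $X(\Gamma)$. Choose coordinates $q,p_1,p_2$ at a general point of $\mathcal E$ such that $\mathcal E$ is given by $q=0$. On $q\neq0$, the map to $\mathbb H_2/\Gamma$ lifts to a multivalued map $Z(q,p)$ into $\mathbb H_2$. Let $g\in\Gamma$ be its monodromy.

After extracting a root of $q$, the map extends to a toroidal compactification for a neat subgroup. So, after moving a cusp to infinity if necessary,
$$Z(q,p)=\frac{\log q}{2\pi i}\,S+Z'(q^{1/n},p),$$
where $S\ge0$ is rational and $Z'$ is holomorphic.

For a function $F$ of $Z$, let $\nu(F)$ be the lowest exponent of $q$ in $F(Z(q,p))$. For a modular function this is the order along $\mathcal E$. For a modular form, transformed to the cusp in question, we have $\nu(F)\ge\operatorname{ord}_SF\geq0$.

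Let $\delta\ge0$ be the lowest exponent of $q$ in the Jacobian of $Z$ with respect to $\log q,p_1,p_2$. Then
$$\operatorname{ord}_{\mathcal E}\omega+1=\nu(T)+\delta .\tag{8}$$
If a coordinate $y$ satisfies $y\circ g=e^{2\pi ia}y$, then $\nu(y)\equiv a\bmod1$. The row of $y$ in the Jacobian contributes at least $\nu(y)$ to $\delta$.

**7.1 Proposition.** *If $\omega$ does not vanish along $\mathcal E$, then $\nu(\Xi)\geq2\nu(T)$.*

*Proof.* By (8) we have $\nu(T)+\delta=1$. We may assume that $\nu(T)>0$. We distinguish three cases according to the rank of $S$.

*Rank zero.* The point $Z_0=Z(0,0)$ lies on a mirror, and we may assume that this is the diagonal. The element $g$ fixes $Z_0$ and preserves the mirror. Choose coordinates $y_1,y_2,y_3$ centred at $Z_0$ that diagonalize $g$, with the mirror given by $y_3=0$. Put $\nu_j=\nu(y_j)$. Then $\nu(T)=\nu_3$ and $\nu_1+\nu_2+2\nu_3\le1$. The left side is an integer because $g$ preserves $\omega$. So
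$$\nu_1+\nu_2+2\nu_3=1,\qquad\nu_3>0 .$$

The square $g^2=(\gamma_1,\gamma_2)$ lies in $\Gamma_{1,0}[2]\times\Gamma_{1,0}[2]$. Each $\gamma_i$ is $\pm E$ or has order four.

If exactly one of them has order four, then $g^4=\sigma$, which is excluded. If neither has, then $g^2=1$, since $\sigma\notin\Gamma$. In that case the $\nu_j$ lie in $\frac12\mathbb Z$, so they are $(0,0,\frac12)$ and $g=\sigma$. This is excluded too.

So both $\gamma_i$ have order four. Then $\nu_1,\nu_2\in\frac14+\frac12\mathbb Z$, which forces $\nu_1=\nu_2=\nu_3=\frac14$. Thus $g$ acts on the tangent space as multiplication by $i$. Hence $CZ_0+D=\lambda E$ with a primitive eighth root of unity $\lambda$.

The trace of $g$ is $2(\lambda+\bar\lambda)=\pm2\sqrt2$, so $g\notin\Gamma_0$. Therefore
$$\Xi(gZ)=-\det(CZ+D)^4\,\Xi(Z),\qquad\det(CZ_0+D)^4=1.$$
It follows that $\nu(\Xi)\equiv\frac12\bmod1$. So $\nu(\Xi)\ge\frac12=2\nu(T)$.

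*Rank one.* Here $S$ is a multiple of some $u_v$, and we may assume that $z_2\to i\infty$. The element $g$ preserves the line of $v$, hence its type. So $g\in\Gamma_0$.

It acts on $(z_0,z_1)$ through the Jacobi group over a conjugate of $\Gamma_{1,0}[2]$, and it fixes the limit of $(z_0,z_1)$. Its eigenvalues there are $\zeta^2,\zeta$, where $\zeta$ has order $r\in\{1,2,4\}$. In each case this gives $\delta\ge1-1/r$.

The power $g^r$ is the translation $rS$, so it equals $u_v^k$ for some $k\geq1$. Since $u\notin\Gamma$, we have $k\geq2$. Then
$$\nu(T)+\delta\geq\frac kr+1-\frac1r>1.$$
So this case does not occur.

*Rank two.* Now $g$ is an affine transformation. Its linear part $Z\mapsto UZ\,{}^tU$ fixes $S$, so $U$ is a rotation or a reflection with respect to $S$.

For a rotation $U\ne\pm E$, the eigenvalues of the linear part are $1,\zeta,\zeta^{-1}$ with $\zeta\ne1$. Then $\delta\ge1$, which is impossible.

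If $U=\pm E$, put $r=1$. If $U$ is a reflection, the eigenvalues are $1,1,-1$, and we put $r=2$. In both cases $\delta\ge1-1/r$, and $g^r$ is the translation $rS$. So
$$\varphi(rS)\le r\,\nu(T)\le1 .$$
But $\varphi(rS)$ is a positive integer, because $T$ is invariant under $g^r$. Hence $\varphi(rS)=1$ and $\nu(T)=1/r$. By 2.2, $rS$ is the centre of a square. By 2.1, $\nu(\Xi)\geq2/r=2\nu(T)$. ∎

**7.2 Theorem.** *The variety $X(\Gamma)$ is of general type.*

*Proof.* Choose an even $k$ such that the quotients of the modular forms $F$ of weight $2k$ for $\Gamma$ generate the function field. Then
$$f=F\,\Xi^k/T^{2k}$$
is a modular function for $\Gamma$. Fix a smooth projective model. By 7.1, $f$ has poles only along divisors where $\omega$ vanishes. So for large $n$ all the forms $f\,\omega^{\otimes n}$ are holomorphic. Their quotients generate the function field. ∎

This proves the second part of the Theorem.
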